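\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}

\title[Universality of magic positivity]{Universality and undecidability of magic positivity\\ for $\yy$-generalized permutohedra}
\author{Claude}
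\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative answer to the problem of characterizing the Minkowski sums of coordinate simplices whose Ehrhart polynomials are magic positive. For every integer polynomial $p$ we construct a linear family of sums of segments and triangles in which the member indexed by $\nn$ is magic positive exactly when $p(\nn)\geq 0$. It is therefore undecidable whether all members of such a family are magic positive. For a single polytope the question is $\SP$-hard. Finally, unless the polynomial hierarchy collapses, no combinatorial rule, such as the count of lucky cars for Pitman--Stanley polytopes, gives the magic coefficients of all magic positive $\yy$-generalized permutohedra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\cP$ be a lattice polytope of dimension $d$, and expand its Ehrhart polynomial as
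\begin{equation}\label{eq:magic}
\ehr_{\cP}(t)=\sum_{i=0}^d c_i\,t^i(1+t)^{d-i}.
\end{equation}
The numbers $c_i$ are the \emph{magic coefficients} of $\cP$. In the terminology of Ferroni and Higashitani \cite{FH}, $\cP$ is \emph{magic positive} if none of them is negative. This one condition implies both that $\cP$ is Ehrhart positive and, by a theorem of Br\"and\'en \cite{Branden}, that its $h^*$-polynomial is real-rooted.

The class in which magic positivity has been studied most is Postnikov's class of \emph{$\yy$-generalized permutohedra} \cite{Postnikov}. For $I\subseteq[n]$ put $\Delta_I=\operatorname{conv}\{e_j:j\in I\}$. A bipartite graph $H\subseteq K_{m,n}$ whose left vertices have nonempty neighborhoods $I_1,\dots,I_m$, together with a vector $\yy\in\Z_{>0}^m$, defines the polytope
\[
\cP_H(\yy)=y_1\Delta_{I_1}+\dots+y_m\Delta_{I_m}.
\]
We call $\Delta_I$ a \emph{segment} if $|I|=2$ and a \emph{triangle} if $|I|=3$. Every $\cP_H(\yy)$ is Ehrhart positive, but not every one is magic positive. The following sufficient conditions are known.
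\begin{itemize}
\item Sums of segments are magic positive, as are all lattice zonotopes \cite{BJM,FH}.
\item Avila, Ferroni and Morales \cite[Theorems 1.1 and 1.3]{AFM} proved magic positivity for Pitman--Stanley polytopes with positive parameters, and for $\cP_H(\yy)$ when all $y_i$ are large compared with $n$. In both cases they showed that $d!\,c_i$ counts words with $i$ lucky cars under a parking protocol.
\item Li proved that the bounds $y_i\geq |I_i|-1$ suffice (see \cite[Remark 2.8]{LLYZ}). Liu, Liu, Yan and Zhang \cite{LLYZ} lowered these to $|I_i|-2$ under a matching condition.
\item Preorder polytopes and several extensions of them are magic positive, by Thawinrak \cite{Thawinrak} and by \cite{LLYZ}.
\end{itemize}

These are partial answers to a question suggested in \cite[Section 4.5]{FH} and stated as Problem~1.1 in \cite{LLYZ}: \emph{find a necessary and sufficient condition for a $\yy$-generalized permutohedron to be magic positive}. The question is also a special case of a problem of Eur on Snapper polynomials of matroids, see \cite[Problem 1.2]{LLYZ}. The work in \cite{AFM} raises a second question: when the magic coefficients are nonnegative, what do they count?

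We show that neither question has an answer of the expected kind. The obstruction appears as soon as triangles are allowed along with segments. Our main result says that magic positivity can express an arbitrary polynomial inequality.

\begin{theorem}\label{thm:universal}
Given $p\in\Z[x_1,\dots,x_k]$, one can construct a sum $\cP$ of segments and triangles, and sums of segments $\cQ_1,\dots,\cQ_k$, such that for every $\nn\in\Z_{>0}^k$,
\[
\cP+n_1\cQ_1+\dots+n_k\cQ_k\ \text{ is magic positive}\quad\Longleftrightarrow\quad p(\nn)\geq0 .
\]
Moreover, every polytope in this family has a real-rooted $h^*$-polynomial.
\end{theorem}

We refer to $\{\cP+\sum_i n_i\cQ_i:\nn\in\Z_{>0}^k\}$ as a \emph{linear family}. It consists of the polytopes $\cP_H(\yy)$ for one graph $H$, with each coordinate of $\yy$ equal to $1$ or to one of the $n_i$. The theorem of \cite{AFM} on Pitman--Stanley polytopes is a statement that all members of a certain linear family are magic positive. No general method can settle statements of this form.

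\begin{corollary}\label{cor:undecidable}
No algorithm decides whether all members of a given linear family of sums of segments and triangles are magic positive, even for families with nine parameters. If $\mathrm{ZFC}$ is consistent, there is such a family whose members are all magic positive, but for which this cannot be proved in $\mathrm{ZFC}$.
\end{corollary}

For a single polytope the question is of course decidable, and we determine its complexity up to Turing reductions. The input is the pair $(H,\yy)$, with $\yy$ written in binary.

\begin{theorem}\label{thm:hard}
Deciding whether $\cP_H(\yy)$ is magic positive is in $\PP$, and it is $\SP$-hard under polynomial-time Turing reductions. It is $\SP$-hard in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $\yy=(1,\dots,1)$ and all summands are segments or triangles;
\item[\textup{(ii)}] four summands are triangles and all the others are segments.
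\end{enumerate}
\end{theorem}

So, unless the polynomial hierarchy $\PH$ collapses, magic positivity has no characterization that lies in $\PH$. This excludes Hall-type conditions over all subsets, the existence of a matching or another efficiently checkable certificate, efficiently recognizable forbidden configurations, and any fixed alternation of these.

Our last result concerns the second question. As in \cite{IP}, a \emph{combinatorial interpretation} is a function in $\SP$, that is, a count of objects of polynomial size that can be recognized in polynomial time. The count of parking functions with $i$ lucky cars is an example.

\begin{theorem}\label{thm:noluck}
Suppose that some function $f\in\SP$ satisfies $f(H,\yy,i)=d!\,c_i$ for all $i$ whenever $\cP_H(\yy)$ is magic positive. Then $\PH$ collapses to its third level. The same conclusion holds if this is only required for sums of segments and four triangles, and if $f(H,\yy,i)$ is only required to vanish exactly when $c_i$ does.
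\end{theorem}

\subsection*{Outline}
Section~\ref{sec:background} fixes notation and states the results we quote. In Section~\ref{sec:half} we show that a triangle can act as a graph edge of weight $\frac12$, and we use this to produce a polytope with exactly one negative magic coefficient. Theorem~\ref{thm:universal} and Corollary~\ref{cor:undecidable} are proved in Section~\ref{sec:universal}, and Theorems~\ref{thm:hard} and~\ref{thm:noluck} in Section~\ref{sec:hard}. Section~\ref{sec:final} describes what remains open.

\subsection*{Related work}
Encoding Hilbert's tenth problem by polynomial inequalities at the points $1-1/n$ is an idea of Hatami and Norin \cite{HN}, who used it for graph homomorphism densities. Goldberg and Jerrum \cite{GJ} obtained $\SP$-hardness of the sign of the Tutte polynomial by a binary search over adjustable gadgets, and we use the same scheme. Excluding a combinatorial interpretation through the complexity of vanishing is the method of Ikenmeyer, Pak and Panova \cite{IP,IPP}. Products of polytopes were used to control the signs of Ehrhart coefficients by Hibi, Higashitani, Tsuchiya and Yoshida \cite{HHTY}. The new ingredients here are the gadgets of Lemmas~\ref{lem:half}, \ref{lem:G} and~\ref{lem:monomial}, and Proposition~\ref{prop:balance}, which keeps all but one of the coefficients nonnegative.

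\section{Background and notation}\label{sec:background}

For polynomials $f,g\in\R[u]$ we write $f_k$ for the coefficient of $u^k$, with $f_k=0$ when $k<0$. The notation $f\leq g$ means that $f_k\leq g_k$ for all $k$.

\subsection{Lattice points of $\yy$-generalized permutohedra}

Let $D(H)$ be the set of $\aaa\in\Z_{\geq0}^m$ such that
\begin{equation}\label{eq:draconian}
\sum_{i\in J}a_i\leq\Big|\bigcup_{i\in J}I_i\Big|-1\qquad\text{for every nonempty }J\subseteq[m].
\end{equation}
The next formula is \cite[Theorem 11.3]{Postnikov}, applied after adding the summand $\Delta_{[n]}$ with weight zero.

\begin{theorem}[Postnikov]\label{thm:postnikov}
For every $H$ and $\yy$,
\[
\ehr_{\cP_H(\yy)}(t)=\sum_{\aaa\in D(H)}\ \prod_{i=1}^m\binom{y_it+a_i-1}{a_i}.
\]
\end{theorem}

\subsection{The magic basis and real-rootedness}

For a polynomial $f(t)$ of degree $d$, put
\[
f^\vee(u)=(u-1)^d\,f\Big(\frac1{u-1}\Big).
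\]
Then $(fg)^\vee=f^\vee g^\vee$ and $(1+wt)^\vee=u-1+w$ for $w\neq0$. In the notation of \eqref{eq:magic},
\[
\ehr_{\cP}^\vee(u)=\sum_{i=0}^d c_i\,u^{d-i}.
\]
Hence $\cP$ is magic positive if and only if $\ehr_\cP^\vee\geq0$.

The $h^*$-polynomial is defined by $\sum_{t\geq0}\ehr_\cP(t)z^t=h^*_\cP(z)/(1-z)^{d+1}$. We use two facts about it.

\begin{theorem}[Br\"and\'en \cite{Branden}; Wagner \cite{Wagner}]\label{thm:rr}
If $\cP$ is magic positive, then $h^*_\cP$ is real-rooted. If $\ehr_\cP=\ehr_{\cP'}\ehr_{\cP''}$ and both $h^*_{\cP'}$ and $h^*_{\cP''}$ are real-rooted, then so is $h^*_\cP$.
\end{theorem}

\subsection{Results from logic and complexity}

We quote the following.
\begin{enumerate}
\item[(C1)] For every recursively enumerable set $S\subseteq\Z_{>0}$ there is $q\in\Z[x_0,\dots,x_9]$ such that $a\in S$ if and only if $q(a,\nn)=0$ for some $\nn\in\Z_{>0}^9$. This is Matiyasevich's nine unknowns theorem \cite{Jones}.
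\item[(C2)] Counting the forests of a graph is $\SP$-hard under Turing reductions \cite{JVW}.
\item[(C3)] If $g$ is a sum, over strings of polynomial length, of integers computable in polynomial time, then the condition $g\geq0$ defines a language in $\PP$ \cite{FFK}. The class $\PP$ is closed under polynomial-time truth-table reductions \cite{FR}.
\item[(C4)] $\PH\subseteq\mathsf{P}^{\SP}$ \cite{Toda}.
\end{enumerate}

\section{Graphs with half-integral weights}\label{sec:half}

\subsection{Triangles as half edges}

By a \emph{weighted graph} we mean a connected loopless multigraph $\Gamma$ with weights $w_e\in\frac12\Z_{>0}$ on its edges. Its \emph{forest polynomial} is
\[
Z_\Gamma(t)=\sum_{F}\ \prod_{e\in F}w_et ,
\]
where $F$ runs over the edge sets containing no cycle. The degree of $Z_\Gamma$ is one less than the number of vertices. We write $N_\Gamma=Z_\Gamma^\vee$.

\begin{definition}
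Let $h(\Gamma)$ be the number of edges of $\Gamma$ whose weight is not an integer, and choose a new vertex $v_e$ for each of these edges. Regarding each edge as the set of its two endpoints, put
\[
\cP_\Gamma=\sum_e\lfloor w_e\rfloor\,\Delta_e+\sum_{e\,:\,w_e\notin\Z}\Delta_{e\cup\{v_e\}} .
\]
\end{definition}

For integer weights, $\cP_\Gamma$ is a graphical zonotope and it is classical that its Ehrhart polynomial is $Z_\Gamma$. With half-integral weights one only picks up a power of $1+t$, which has no effect on magic positivity.

\begin{lemma}\label{lem:half}
We have $\ehr_{\cP_\Gamma}(t)=(1+t)^{h(\Gamma)}Z_\Gamma(t)$, and hence $\ehr^\vee_{\cP_\Gamma}=u^{h(\Gamma)}N_\Gamma$. In particular, $\cP_\Gamma$ is magic positive if and only if $N_\Gamma\geq0$.
\end{lemma}

\begin{proof}
Splitting an edge of non-integer weight $w>\frac12$ into parallel edges of weights $w-\frac12$ and $\frac12$ changes none of $\cP_\Gamma$, $Z_\Gamma$ and $h(\Gamma)$. So we may assume that each weight is an integer or $\frac12$. The summands of $\cP_\Gamma$ then correspond to the edges: an edge of integer weight gives a segment, and an edge of weight $\frac12$ gives a triangle.

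We apply Theorem~\ref{thm:postnikov}. Condition \eqref{eq:draconian} for singletons says that $a_e\leq1$ for segments and $a_e\leq 2$ for triangles. Given such a vector $\aaa$, let $F$ be the set of edges at which the bound is attained. We claim that $\aaa$ satisfies \eqref{eq:draconian} if and only if $F$ is a forest.

Consider a nonempty set $J$ of edges. Suppose that it has $v(J)$ endpoints in $\Gamma$ and that $\tau(J)$ of its edges give triangles. The right side of \eqref{eq:draconian} equals $v(J)+\tau(J)-1$. The left side is at most $|F\cap J|+\tau(J)$, with equality if $J\subseteq F$. If $F$ is a forest, then $|F\cap J|\leq v(J)-1$ and the inequality holds. If $J\subseteq F$ is a cycle, then $|J|=v(J)$ and the inequality fails. This proves the claim.

Now fix a forest $F$ and sum over the corresponding vectors $\aaa$. A segment contributes $w_et$ if it is in $F$ and $1$ otherwise. A triangle in $F$ contributes $\binom{t+1}2=(1+t)\frac t2$. A triangle outside $F$ has $a_e\in\{0,1\}$ and contributes $1+t$. The total is $(1+t)^{h(\Gamma)}\prod_{e\in F}w_et$.
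\end{proof}

A \emph{wedge} of weighted graphs is obtained from their disjoint union by choosing one vertex in each and identifying the chosen vertices. The polynomials $Z_\Gamma$, $N_\Gamma$ and $\ehr_{\cP_\Gamma}$ are multiplicative under wedges. A single edge of weight $w$ has $N_\Gamma=u-1+w$.

\subsection{Cycles}

For $w>0$ put
\[
\varphi_w(u)=\Big(1-\frac1w\Big)+\frac uw .
\]
Thus $\varphi_{1/2}=2u-1$ and $\varphi_1=u$. For $w\geq1$ the coefficients of $\varphi_w$ are nonnegative and add up to $1$.

Let $\Gamma$ be a cycle with weights $w_1,\dots,w_\ell$, where $\ell\geq 2$. Every proper set of edges is a forest, so $Z_\Gamma=\prod_i(1+w_it)-\prod_iw_it$. This polynomial has degree $\ell-1$, and therefore
\begin{equation}\label{eq:cycle}
N_\Gamma(u)=w_1\cdots w_\ell\cdot\frac{1-\varphi_{w_1}(u)\cdots\varphi_{w_\ell}(u)}{1-u}.
\end{equation}

All negative coefficients in this paper come from one cycle. Let $\Gamma_0$ be the $4$-cycle with weights $\frac12,\frac12,\frac12,\frac52$. Its polytope has dimension $7$ and is
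\[
\cP_0=\Delta_{\{1,2,5\}}+\Delta_{\{2,3,6\}}+\Delta_{\{3,4,7\}}+\Delta_{\{1,4,8\}}+2\Delta_{\{1,4\}} .
\]

\begin{lemma}\label{lem:G}
We have $N_{\Gamma_0}=\frac12G$, where
\[
G(u)=1-u+2u^2+2u^3 .
\]
The $h^*$-polynomial of $\cP_0$ is real-rooted.
\end{lemma}

\begin{proof}
The forest polynomial is
\[
Z_{\Gamma_0}=\big(1+\tfrac t2\big)^3\big(1+\tfrac{5t}2\big)-\tfrac5{16}t^4=1+4t+\tfrac92t^2+2t^3 .
\]
Thus $N_{\Gamma_0}=(u-1)^3+4(u-1)^2+\frac92(u-1)+2=\frac12G$. From $\ehr_{\cP_0}=(1+t)^4Z_{\Gamma_0}$ we obtain
\[
h^*_{\cP_0}(z)=1+176z+2039z^2+4752z^3+2755z^4+352z^5+5z^6 .
\]
Its values at $0,-\frac1{100},-\frac15,-1,-2,-10,-100$ alternate in sign, so it has six real roots.
\end{proof}

\begin{example}\label{ex:n=2}
Attach a pendant edge of weight $n$ to $\Gamma_0$. The resulting polytope is $\cP_0+n\Delta_{\{1,9\}}$, and the polynomial to be tested is $(u+n-1)\,G(u)$. For $n=1$ the coefficient of $u^2$ is negative, and for $n\geq3$ the coefficient of $u$ is negative. For $n=2$ we get $1+u^2+4u^3+2u^4$. So this polytope is magic positive for $n=2$ and for no other $n$.
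\end{example}

\section{Magic positivity and polynomial inequalities}\label{sec:universal}

The proof of Theorem~\ref{thm:universal} rests on the fact that linear coefficients add when polynomials with constant term $1$ are multiplied.

\medskip
\noindent\textbf{Guide to the proof.}
\begin{enumerate}
\item[(a)] We find cycles whose normalized linear coefficient is $1$ plus or minus a prescribed monomial in the numbers $1-1/n_i$.
\item[(b)] We pair each of these cycles with a copy of $\Gamma_0$, which cancels the $1$. The linear coefficient of the wedge is then a positive multiple of $p(\nn)$.
\item[(c)] We show that no other coefficient of the wedge is negative, whatever the value of $\nn$.
\end{enumerate}

\subsection{Tame polynomials}

\begin{definition}
Let $K\geq0$. A polynomial $f\in\R[u]$ is \emph{$K$-tame} if $f_0>0$ and $0\leq f_{k+1}\leq Kf_k$ for all $k\geq0$.
\end{definition}

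\begin{lemma}\label{lem:tame}
\textup{(i)} A sum of $K$-tame polynomials is $K$-tame. The product of a $K$-tame and a $K'$-tame polynomial is $(K+K')$-tame.

\textup{(ii)} If $C$ is $2$-tame, then $(GC)_k\geq 2C_{k-3}\geq0$ for all $k\geq2$.
\end{lemma}

\begin{proof}
(i) The claim about sums is clear. For products, write $f=f_0+u\tilde f$ and $g=g_0+u\tilde g$, so that $\tilde f\leq Kf$ and $\tilde g\leq K'g$. Then
\[
(fg-f_0g_0)/u=\tilde fg+f_0\tilde g\leq(K+K')fg .
\]

(ii) We have $(GC)_k=C_k-C_{k-1}+2C_{k-2}+2C_{k-3}$, and $C_{k-1}\leq2C_{k-2}$ for $k\geq2$.
\end{proof}

\subsection{Cycles that compute monomials}

Let $w_1,\dots,w_\ell$ be positive integers, with $\ell\geq1$. Let $\Gamma^-(w_1,\dots,w_\ell)$ be the cycle with weights $1,w_1,\dots,w_\ell$, and let $\Gamma^+(w_1,\dots,w_\ell)$ be the cycle with weights $\frac12,1,w_1,\dots,w_\ell$.

\begin{lemma}\label{lem:monomial}
For $\Gamma=\Gamma^\pm(w_1,\dots,w_\ell)$, the polynomial $N_\Gamma$ is a positive multiple of a $2$-tame polynomial $C^\pm$ with
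\[
C^\pm_0=1,\qquad C^\pm_1=1\pm\prod_{i=1}^\ell\Big(1-\frac1{w_i}\Big).
\]
\end{lemma}

\begin{proof}
Put $\Theta=\prod_i\varphi_{w_i}$. The coefficients of $\Theta$ are nonnegative with sum $1$, and $\Theta_0=\prod_i(1-1/w_i)$. The polynomial $T=(1-\Theta)/(1-u)$ has coefficients $T_k=\sum_{j>k}\Theta_j$. By \eqref{eq:cycle} we may take
\[
C^-=\frac{1-u\Theta}{1-u}=1+uT,\qquad
C^+=\frac{1-u(2u-1)\Theta}{1-u}=1+u\,(T+2\Theta).
\]
Since $T_0=1-\Theta_0$, the linear coefficients are as stated, and they lie in $[0,2]$. The coefficients of $C^-$ are nonnegative and weakly decreasing. For $C^+$ and $k\geq0$, the identity $T_k=T_{k+1}+\Theta_{k+1}$ gives
\[
0\leq C^+_{k+2}=T_{k+1}+2\Theta_{k+1}\leq2T_k\leq2C^+_{k+1}.\qedhere
\]
\end{proof}

\subsection{Controlling the remaining coefficients}

The factors $GC$ in step (b) can have negative linear terms. The next proposition shows that these terms, when small, do not make any higher coefficient of the product negative.

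\begin{proposition}\label{prop:balance}
Let $C^{(1)},\dots,C^{(M)}$ be $2$-tame polynomials with constant term $1$, and let $1+r_j$ be the linear coefficient of $C^{(j)}$. Suppose that $\sum_j|r_j|\leq\frac1{100M}$. Then
\[
\prod_{j=1}^M\big(G\,C^{(j)}\big)=1+(r_1+\dots+r_M)\,u+u^2R(u)\qquad\text{with }R\geq0 .
\]
\end{proposition}

\begin{proof}
We first look at one factor. Let $C=C^{(j)}$ and $B=GC$, so that $B_0=1$ and $B_1=r_j$. By Lemma~\ref{lem:tame}(ii), $B_k\geq2C_{k-3}\geq0$ for $k\geq2$. Using $C_1\leq1.01$ and tameness, we find
\[
0.99\leq B_2=2-C_1+C_2\leq4,\qquad 2\leq B_3\leq C_3+2C_1+2\leq9\leq14B_2 .
\]
For $k\geq3$ we have
\[
B_{k+1}\leq C_{k+1}+2C_{k-1}+2C_{k-2}\leq28\,C_{k-3}\leq14B_k .
\]
Write $GC^{(j)}=A_j+r_ju$ and $A_j=1+g_j$. Here the subscript $j$ labels the factor, and $g_j$ is divisible by $u^2$. The estimates above say that
\[
g_j\geq\tfrac12(u^2+u^3)\qquad\text{and}\qquad u\,g_j\leq14\,(u^2+u^3)A_j .
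\]
Combining them gives
\begin{equation}\label{eq:swap}
u\,g_i\leq28\,g_jA_i\qquad\text{for all }i,j .
\end{equation}

For $S\subseteq[M]$ put $A_S=\prod_{j\in S}A_j$ and $r_S=\prod_{j\in S}r_j$. Note that $A_S\geq1$. Let $E=A_{[M]}-1$, which has nonnegative coefficients and is divisible by $u^2$. We expand
\begin{equation}\label{eq:expand}
\prod_{j=1}^M\big(GC^{(j)}\big)=\sum_{S\subseteq[M]}r_S\,u^{|S|}A_{[M]\setminus S}.
\end{equation}
The constant and linear coefficients are visibly as claimed. The term $S=\varnothing$ equals $1+E$, and we bound the other terms by multiples of $E$.

Let $S=\{j\}$ and $F=A_{[M]\setminus\{j\}}$. Telescoping and \eqref{eq:swap} give
\[
0\leq u(F-1)=\sum_{i\neq j}u\,g_i\prod_{l<i,\ l\neq j}A_l\ \leq\ 28M\,g_jF\ \leq\ 28M\,E ,
\]
where the last step uses $g_jF=A_{[M]}-F$.

Let $|S|=s\geq2$. The integer $s$ is a sum of $\lfloor s/2\rfloor$ twos and threes, so the coefficient of $u^s$ in $A_S$ is at least $2^{-s}$. Hence
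\[
0\leq u^sA_{[M]\setminus S}\leq2^s(A_S-1)A_{[M]\setminus S}\leq2^sE .
\]

Put $\varepsilon=\sum_j|r_j|$. Then $\sum_{|S|\geq2}2^{|S|}|r_S|\leq e^{2\varepsilon}-1-2\varepsilon\leq0.01$ and $28M\varepsilon\leq0.28$. Substituting in \eqref{eq:expand}, we obtain $u^2R\geq(1-0.28-0.01)E\geq0$.
\end{proof}

\subsection{Proof of universality}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
If $p=0$, take $\cP$ to be a segment and each $\cQ_i$ to be the empty sum. Otherwise, let $\delta$ be the total degree of $p$ and put $\xi_i=1-1/n_i$. The quotient $p(\nn)/(n_1\cdots n_k)^\delta$ is a nonzero integer polynomial in the $1/n_i$, and hence in the $\xi_i$. Repeating monomials as needed, we write
\[
\frac{p(\nn)}{(n_1\cdots n_k)^\delta}=\sum_{j=1}^M\epsilon_j\,\xi_1^{\alpha_{j1}}\cdots\xi_k^{\alpha_{jk}},\qquad\epsilon_j\in\{+1,-1\},
\]
where $M$, the signs and the exponents do not depend on $\nn$. Choose $s$ with $2^s\geq100M^2$.

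Let $\Gamma_j$ be the cycle $\Gamma^{\epsilon_j}(w_1,\dots,w_\ell)$, where the list of weights consists of $s$ copies of $2$ and, for each $i$, of $\alpha_{ji}$ copies of $n_i$. Let $\Gamma$ be a wedge of $\Gamma_1,\dots,\Gamma_M$ and $M$ copies of $\Gamma_0$. The underlying graph does not depend on $\nn$, and
\[
\cP_\Gamma=\cP+n_1\cQ_1+\dots+n_k\cQ_k .
\]
Here $\cQ_i$ is the sum of the segments $\Delta_e$ over the edges that were given the weight $n_i$, and $\cP$ collects the summands coming from all other edges.

By Lemma~\ref{lem:monomial}, $N_{\Gamma_j}$ is a positive multiple of a $2$-tame polynomial with constant term $1$ and linear coefficient $1+r_j$, where
\[
r_j=\epsilon_j\,2^{-s}\,\xi_1^{\alpha_{j1}}\cdots\xi_k^{\alpha_{jk}} .
\]
Since $0\leq\xi_i<1$, we have $\sum_j|r_j|\leq M2^{-s}\leq\frac1{100M}$ for every $\nn$. By Lemma~\ref{lem:G} and Proposition~\ref{prop:balance}, $N_\Gamma$ is a positive multiple of
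\[
1+\frac{p(\nn)}{2^s(n_1\cdots n_k)^\delta}\,u+u^2R(u),\qquad R\geq0 .
\]
By Lemma~\ref{lem:half}, $\cP_\Gamma$ is magic positive if and only if $p(\nn)\geq0$.

Finally, $\ehr_{\cP_\Gamma}=(\ehr_{\cP_0})^M\prod_j\ehr_{\cP_{\Gamma_j}}$. Each $\cP_{\Gamma_j}$ is magic positive by Lemma~\ref{lem:monomial}, and $h^*_{\cP_0}$ is real-rooted by Lemma~\ref{lem:G}. Theorem~\ref{thm:rr} shows that $h^*_{\cP_\Gamma}$ is real-rooted.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
Let $S$ be a recursively enumerable set that is not decidable, and let $q$ be as in (C1). Given $a$, apply Theorem~\ref{thm:universal} to $p(\nn)=q(a,\nn)^2-1$. The construction is effective and yields a family with nine parameters. All its members are magic positive if and only if $a\notin S$. This proves the first claim.

For the second claim, the set of $a$ for which $\mathrm{ZFC}$ proves that the corresponding family is magic positive is recursively enumerable. If $a\in S$, then a finite computation exhibits a member that is not magic positive. So if $\mathrm{ZFC}$ is consistent, this set is contained in the complement of $S$. The complement is not recursively enumerable, so the containment is strict.
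\end{proof}

\section{Hardness and the absence of a combinatorial rule}\label{sec:hard}

\subsection{A ratio that is hard to compute}

Let $\Lambda$ be a connected loopless graph with $r+1\geq2$ vertices and $\mu$ edges. For an integer $Y\geq2$, let $\Lambda_Y$ be the weighted graph in which every edge of $\Lambda$ has weight $Y$.

\begin{lemma}\label{lem:rho}
The polynomial $N_{\Lambda_Y}$ is $\frac r{Y-1}$-tame. The ratio
\[
\rho(\Lambda,Y)=N_{\Lambda_Y}'(0)\big/N_{\Lambda_Y}(0)
\]
lies in $[0,\frac r{Y-1}]$ and has denominator at most $Q=2^\mu Y^r$. From its values at any $2r$ distinct integers $Y\geq2$, one can compute the number of forests of $\Lambda$ in polynomial time.
\end{lemma}

\begin{proof}
Let $f_k$ be the number of forests with $k$ edges. The complex of forests is shellable \cite{Bjorner}, so $\sum_kf_kx^k=\sum_ih_ix^i(1+x)^{r-i}$ with $h_0=1$ and all $h_i\geq0$. Therefore
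\[
N_{\Lambda_Y}=\sum_ih_iY^i(u+Y-1)^{r-i},
\]
which is $\frac r{Y-1}$-tame by Lemma~\ref{lem:tame}(i). This also gives the range of $\rho$.

Put $F(x)=\sum_kf_kx^{r-k}$, a monic polynomial of degree $r$. Then $N_{\Lambda_Y}(u)=Y^rF\big(\frac{u-1}Y\big)$ has integer coefficients, and its constant term is at most $\sum_kf_kY^k\leq Q$. Moreover,
\[
F'(-1/Y)=Y\rho(\Lambda,Y)\,F(-1/Y).
\]
For $2r$ values of $Y$ these are linear equations in the coefficients of $F$. If $\widetilde F$ is another monic solution of degree $r$, then $F'\widetilde F-F\widetilde F'$ has degree less than $2r$ and vanishes at $2r$ points. It is thus zero, and $\widetilde F=F$. So we can solve the system for $F$ and return $F(1)$.
\end{proof}

We will also use the standard fact that a fraction with denominator at most $Q$ can be recovered in polynomial time, by continued fractions, from an approximation with error at most $1/(4Q^2)$.

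\subsection{Comparing the ratio with a given number}

\begin{proposition}\label{prop:compare}
Given $\Lambda$, an integer $Y\geq r+1$ and a rational number $\theta\in[0,1]$, one can construct in polynomial time a sum $\cP(\Lambda,Y,\theta)$ of four triangles and weighted segments with the following property. If $d$ is its dimension, then its magic coefficient $c_{d-5}$ is a positive multiple of $\rho(\Lambda,Y)-\theta$, and all its other magic coefficients are nonnegative.
\end{proposition}

\begin{proof}
We first write $1-\theta$ as a short sum of unit fractions. Let $1-\theta=b/q$ in lowest terms, and let $\kappa$ be minimal with $2^\kappa\geq q$. Write $b2^\kappa=Aq+B$ with $0\leq B<q$. Then
\[
1-\theta=\frac A{2^\kappa}+\frac B{q2^\kappa},\qquad 0\leq A,B\leq2^\kappa .
\]
Expanding $A$ and $B$ in binary gives $1-\theta=\sum_j1/q_j$, with at most $2\kappa+2$ terms and integers $1\leq q_j\leq q2^\kappa$.

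Let $\Gamma$ be a wedge of $\Gamma_0$, of $\Lambda_Y$, and of single edges with weights $q_j+1$. Put $\cP(\Lambda,Y,\theta)=\cP_\Gamma$. Then $h(\Gamma)=4$ and
\[
N_\Gamma=\tfrac12\,G\,C,\qquad C=N_{\Lambda_Y}\prod_j(u+q_j).
\]
By Lemmas~\ref{lem:tame}(i) and~\ref{lem:rho}, $C$ is tame with constant $\frac r{Y-1}+1-\theta\leq2$. By Lemma~\ref{lem:tame}(ii), the coefficients of $GC$ in degrees at least $2$ are nonnegative. The constant term is $C_0>0$. The linear coefficient is
\[
C_1-C_0=C_0\Big(\rho(\Lambda,Y)+\sum_j\frac1{q_j}-1\Big)=C_0\big(\rho(\Lambda,Y)-\theta\big).
\]
Since $\ehr^\vee_{\cP_\Gamma}=u^4N_\Gamma$, the linear coefficient of $N_\Gamma$ is $c_{d-5}$.
\end{proof}

\subsection{Proofs of the complexity results}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Membership in $\PP$.} By Theorem~\ref{thm:postnikov},
\[
d!\,\ehr^\vee_{\cP_H(\yy)}(u)=\sum_{\aaa\in D(H)}\frac{d!}{a_1!\cdots a_m!}\,(u-1)^{d-\sum_ia_i}\prod_{i=1}^m\prod_{j=0}^{a_i-1}\big(y_i+j(u-1)\big).
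\]
Every $\aaa\in D(H)$ has $\sum_ia_i\leq d$, because no cancellation of leading terms occurs in Theorem~\ref{thm:postnikov}. So each summand is an integer polynomial that can be computed in polynomial time. By Hall's theorem, $\aaa\in D(H)$ if and only if, for each $v\in[n]$, the family consisting of $a_i$ copies of $I_i\setminus\{v\}$ for each $i$ has a system of distinct representatives. This can be tested in polynomial time. By (C3), the condition $c_i\geq0$ is in $\PP$, and so is the conjunction of these conditions for $0\leq i\leq d$.

\emph{Hardness.} The number of forests is multiplicative over connected components. By (C2) and Lemma~\ref{lem:rho}, it is therefore enough to compute $\rho(\Lambda,Y)$ for $2r$ values of $Y$, using an oracle for magic positivity.

In case (ii) take $Y=r+1,\dots,3r$. By Proposition~\ref{prop:compare}, one query decides whether $\rho(\Lambda,Y)\geq\theta$. A binary search approximates $\rho(\Lambda,Y)$ to within $1/(4Q^2)$, and this determines it.

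In case (i) we need weights of polynomial size, since a summand of weight $y$ can then be replaced by $y$ summands of weight $1$. Let $s$ be the least positive integer with
\[
2^s\geq200(L+1),\qquad\text{where }L=2\mu(s+\mu+1)+2 .
\]
Then $2^s=O(\mu^2)$. Take $Y=2^sr+1,\dots,2^sr+2r$. These values are at most $2^{s+1}\mu$, so $\log_2Q\leq\mu(s+\mu+1)$ and $2^{-L}\leq1/(4Q^2)$. Also $\rho=\rho(\Lambda,Y)$ lies in $[0,2^{-s}]$. It is therefore enough to decide whether $\rho\geq\theta$ when $\theta\in[0,2^{-s}]$ is a multiple of $2^{-L}$.

Write $\theta=\sum_{j\in J}2^{-j}$ with $J\subseteq\{s,\dots,L\}$, and put $M=|J|+1\leq L+1$. Consider the following $M$ weighted graphs. The first is a wedge of $\Lambda_Y$ and one edge of weight $2$. Its polynomial $(1+u)N_{\Lambda_Y}$ is $2$-tame, with normalized linear coefficient $1+\rho$. The others are the cycles $\Gamma^-(2,\dots,2)$ with $j$ twos, for $j\in J$. By Lemma~\ref{lem:monomial}, their polynomials are $2$-tame, with normalized linear coefficients $1-2^{-j}$.

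Let $\Gamma$ be a wedge of these graphs and $M$ copies of $\Gamma_0$. Since $\rho+\theta\leq2^{1-s}\leq\frac1{100M}$, Proposition~\ref{prop:balance} applies. It shows that $\cP_\Gamma$ is magic positive if and only if $\rho\geq\theta$. The size of $\Gamma$ and all its weights are bounded by a polynomial in $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noluck}]
Assume the weakest form of the hypothesis: $f\in\SP$, and on magic positive sums of segments and four triangles, $f(H,\yy,i)=0$ if and only if $c_i=0$. Fix $\Lambda$ and $Y\geq r+1$, and put $\rho=\rho(\Lambda,Y)\in[0,1]$. Let $\Omega$ be the set of fractions $\theta\in[0,1]$ with denominator at most $Q$ such that $f$ vanishes on the polytope $\cP(\Lambda,Y,\theta)$ at the index $d-5$.

By Proposition~\ref{prop:compare}, this polytope is magic positive for all $\theta\leq\rho$. Its coefficient $c_{d-5}$ is positive for $\theta<\rho$ and zero for $\theta=\rho$. Hence $\rho=\min\Omega$, whatever values $f$ takes for $\theta>\rho$.

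The vanishing of a $\SP$ function is a $\mathsf{coNP}$ condition. So for a rational number $x$, the statement that some $\theta\in\Omega$ satisfies $\theta\leq x$ is in $\Sigma_2^{\mathsf P}$. A binary search over $x$ computes $\rho$ in polynomial time with a $\Sigma_2^{\mathsf P}$ oracle. By Lemma~\ref{lem:rho} and (C2), we get $\mathsf P^{\SP}\subseteq\mathsf P^{\Sigma_2^{\mathsf P}}$. By (C4), $\PH=\mathsf P^{\Sigma_2^{\mathsf P}}$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Dilations and independent weights}
Magic positivity is preserved by dilation, since $1+kt=(1+t)+(k-1)t$. Increasing only some of the weights is entirely different. Taking $p(x)=-\prod_{a\in S}(x-a)^2$ in Theorem~\ref{thm:universal} shows that every finite set $S\subseteq\Z_{>0}$ is the set of $n$ for which some polytope $\cP+n\cQ$ is magic positive. Example~\ref{ex:n=2} is a small instance.

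Our families fix some weights and set others equal to each other. We do not know whether it is decidable, given only $H$, that $\cP_H(\yy)$ is magic positive for \emph{all} $\yy\in\Z_{>0}^m$.

\subsection{Snapper polynomials}
For a Boolean matroid, the Snapper polynomial of a lattice generalized permutohedron is its Ehrhart polynomial \cite[Section 2.1]{LLYZ}. So Theorem~\ref{thm:universal}, Corollary~\ref{cor:undecidable}, the hardness in Theorem~\ref{thm:hard}, and Theorem~\ref{thm:noluck} also apply to Eur's problem.

\subsection{Real-rootedness and unimodality}
All polytopes in Theorem~\ref{thm:universal} are Ehrhart positive and have real-rooted $h^*$-polynomials. The undecidability thus comes from magic positivity itself, and is not inherited from either of the two properties that it is used to prove. In particular, our results do not decide whether real-rootedness of the $h^*$-polynomial can be characterized efficiently for $\yy$-generalized permutohedra. They also say nothing about the conjectured unimodality of the $h^*$-polynomials of matroid polytopes, for which see \cite{FH}.

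\end{document}
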